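\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\odw}{\operatorname{odw}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pc}[1]{\langle #1\rangle}
\newtheorem{thm}{}[section]

\title{Bounded-diameter decompositions over graphs\\ with an excluded planar minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can one tell efficiently whether a graph is quasi-isometric to a graph with no $H$ minor? When $H$ is a triangle, this is the problem of approximating tree-length. For that case and a few others there are algorithms, which either construct a quasi-isometry or find a ``fat'' copy of $H$. But the fat minor conjecture is false, already for the octahedron, so this method cannot work for all planar graphs $H$.

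We show that the answer is nevertheless yes for every planar graph $H$. More generally, let $\C$ be any minor-closed class of bounded tree-width. We give a polynomial-time algorithm that decomposes an arbitrary connected graph over a member of $\C$, with bags whose diameter is within a constant factor of the best possible, and finds a corresponding quasi-isometry. In particular, for every planar graph $H$ with minimum degree at least two, the least distortion of an embedding of an unweighted graph into an $H$-minor-free metric can be approximated within a constant factor.

The main step is a structure theorem. If $G$ is quasi-isometric to a member of $\C$, then that member can be chosen so that the two sides of every small separation of $G$ have images with only boundedly many vertices in common.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $d_G$ denotes distance in $G$. For $K\subseteq V(G)$, we write $N(K)$ for the set of vertices outside $K$ with a neighbour in $K$, and $N[K]=K\cup N(K)$. Two sets are {\em anticomplete} if they are disjoint and no edge joins them. A {\em decomposition of $G$ over} a graph $X$~\cite{djkk} is a family $(B_x:x\in V(X))$ of subsets of $V(G)$, called {\em bags}, such that:
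\begin{itemize}
\item for each edge of $G$, some bag contains both its ends; and
\item for each $v\in V(G)$, the set of $x$ with $v\in B_x$ is nonempty and connected in $X$.
\end{itemize}
Its {\em outer diameter} is the largest distance in $G$ between two vertices of the same bag. For a class $\C$ containing the one-vertex graph, let $\odw_\C(G)$ be the least outer diameter of a decomposition of $G$ over a member of $\C$. (Up to a factor of two, this is the outer-radial width of~\cite{radial}.)

When $\C$ is the class of forests, $\odw_\C(G)$ is the tree-length of $G$. Dourisboure and Gavoille~\cite{dg} approximated it within a constant factor, and Lokshtanov~\cite{lok} showed that computing it exactly is NP-hard. Berger and Seymour found its geometric meaning. To state their result with one constant, let us call $\phi:V(G)\to V(X)$ a {\em $c$-map} if
$$d_X(\phi(u),\phi(v))\le c\,d_G(u,v)\quad\text{and}\quad d_G(u,v)\le c\,\big(d_X(\phi(u),\phi(v))+1\big)$$
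for all $u,v\in V(G)$, and every vertex of $X$ is within distance $c$ of the image of $\phi$. These are just the quasi-isometries between connected graphs. They can be composed and reversed, at the cost of increasing $c$. The following is a weak form of their theorem.

\begin{thm}\label{bs}
{\bf Theorem \cite{bs}:} There is a function $f$ such that every connected graph of tree-length at most $k$ has an $f(k)$-map to a tree, and every graph with a $k$-map to a tree has tree-length at most $f(k)$.
\end{thm}

So we can recognize the graphs that are quasi-isometric to trees. What about other minor-closed classes?

Chepoi, Dragan, Newman, Rabinovich and Vax\`es~\cite{cdnrv} proposed a method. If $G$ contains a model of $H$ whose non-incident parts are far apart (a {\em fat minor}), then $G$ is far from every $H$-minor-free graph. One could try to find either such a model or a quasi-isometry. They did this for outerplanar graphs, following work on trees in~\cite{bis}, and hoped that it would extend to $K_{2,t}$, to series-parallel graphs, and further. Georgakopoulos and Papasoglu~\cite{gp} conjectured that fat minors are the only obstruction, for every $H$. Albrechtsen, Jacobs, Knappe and Wollan~\cite{k4} proved this for $K_4$. Albrechtsen, Distel and Georgakopoulos~\cite{k2t} proved it for $K_{2,t}$, and deduced a constant-factor approximation algorithm in that case.

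But the conjecture is false~\cite{dhim}, and it is false for planar graphs $H$. It fails for the octahedron $K_{2,2,2}$~\cite{small}, and excluding a large grid as a fat minor does not even force a quasi-isometry to a graph of bounded tree-width~\cite{ad}. Nguyen, Scott and Seymour~\cite{nss} and Hickingbotham~\cite{hick} characterized the graphs quasi-isometric to graphs of bounded tree-width, but their theorems do not decide whether a given minor can be avoided.

Our main result is that the algorithm exists anyway, for every planar $H$. By the grid theorem~\cite{gm5}, a minor-closed class has bounded tree-width if and only if it omits some planar graph.

\begin{thm}\label{main}
{\bf Theorem:} Let $\C$ be a minor-closed class of bounded tree-width. There is a constant $c$ and a polynomial-time algorithm that, given a connected graph $G$ with at least two vertices, finds a graph $X\in \C$, a decomposition of $G$ over $X$ with outer diameter at most $c\odw_\C(G)$, and a $(c\odw_\C(G))$-map from $G$ to $X$ that sends adjacent vertices to vertices at distance at most $c$.
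\end{thm}

Nothing is assumed about $G$, and $X$ belongs to $\C$ itself rather than to some larger class. If $G$ has a $k$-map $\phi$ to some $X\in\C$, then the bags $\{v:d_X(\phi(v),x)\le k\}$ show that $\odw_\C(G)\le k(2k+1)$. Thus \ref{main} extends \ref{bs} to all these classes, and finds a bounded quasi-isometry whenever there is one. For instance, it applies to the graphs of path-width at most $k$, to the graphs with no $K_{2,2,2}$ minor, and to the graphs with no $k\times k$ grid minor.

An embedding $\phi$ of $G$ into an edge-weighted graph $X$ has {\em distortion} at most $\lambda$ if $d_G(u,v)\le d_X(\phi(u),\phi(v))\le \lambda d_G(u,v)$ for all $u,v$. In the language of~\cite{cdnrv,k2t}, we obtain:

\begin{thm}\label{distortion}
{\bf Theorem:} Let $H$ be a planar graph with minimum degree at least two. There is a polynomial-time algorithm that embeds a given connected graph into an edge-weighted graph with no $H$ minor, with distortion at most a constant times the least possible.
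\end{thm}

(The degree condition only serves to let us add leaves.)

Where is the difficulty? We will replace $G$ by a graph of bounded tree-width, and then it is natural to search for the quasi-isometry by dynamic programming. But a quasi-isometry can identify the neighbours of a vertex of large degree in an arbitrary pattern, and a dynamic program cannot remember that pattern. We cannot simply undo the identifications, because this may create the excluded minor. Nor can we contract all the offending neighbourhoods, because they may overlap in long chains. Most of the paper is spent showing that such patterns are never needed.

Let us say this precisely. The {\em elements} of a graph are its vertices and edges. A {\em routing} $f$ of $G$ in $X$ sends each vertex $v$ to a vertex $f(v)$, and each edge $uv$ to a walk between $f(u)$ and $f(v)$. For a subgraph $G_1$, let $f(G_1)$ be the set of vertices in the images of its elements. A {\em separation} of $G$ is a pair $(G_1,G_2)$ of subgraphs with union $G$, and its {\em order} is $|V(G_1)\cap V(G_2)|$.

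\begin{thm}\label{tame}
{\bf Theorem:} Let $\C$ be a minor-closed class of bounded tree-width. For every $c$ there are a number $R$ and a function $g$ with the following property. If a connected graph $G$ has a $c$-map to a member of $\C$, then $G$ has a routing $f$ in a member of $\C$ such that:
\begin{itemize}
\item every two elements of $G$ whose images meet are at distance at most $R$; and
\item $|f(G_1)\cap f(G_2)|\le g(b)$ for every separation $(G_1,G_2)$ of $G$ of order at most $b$.
\end{itemize}
\end{thm}

To prove this we do contract the offending neighbourhoods, but we break the chains by uncontracting edges. An uncontraction is safe at a separator that is linked to a deeper separator of the same type. Pumping along linked separators is a familiar idea, used for instance by Lagergren~\cite{lag} to bound the size of excluded minors. Here it must be done on all branches of a tree at once, while the contractions are destroying the linkages, and we use important separators~\cite{marx,cll} to control this.

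In section \ref{sec:reduce} we reduce the problem to graphs of bounded tree-width, and in section \ref{sec:alg} we deduce \ref{main} and \ref{distortion} from \ref{tame}. Sections \ref{sec:inst}--\ref{sec:proof} prove \ref{tame}. From now on, $\C$ is a fixed minor-closed class of bounded tree-width, and all constants may depend on it.

\section{Reducing to bounded tree-width}\label{sec:reduce}

If $\mathcal{R}$ is a family of sets, a {\em chain} between $u$ and $v$ is a sequence of members of $\mathcal{R}$, each meeting the next, where the first contains $u$ and the last contains $v$. The next lemma turns decompositions into quasi-isometries. (See~\cite{davies,cctz} for the planar analogue, and~\cite{distel} for related partitions.)

\begin{thm}\label{regions}
{\bf Lemma:} For every $k$ there exists $c$ with the following property. Suppose we are given a graph $X$, a tree-decomposition of $X$ with bags of size at most $k$, and a family of connected subsets of $V(X)$ (``regions'') such that every vertex and edge lies within a region. Then in polynomial time we can partition $V(X)$ into connected parts such that:
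\begin{itemize}
\item every two vertices in the same part are joined by a chain of at most $c$ regions; and
\item after contracting the parts, every two vertices in the image of a region are at distance at most $c$.
\end{itemize}
\end{thm}
\Proof
We use induction on $k$. We may assume that $X$ is non-null and connected; let $c'$ be the constant for $k-1$. Choose $r\in V(X)$. We define a nested family of connected sets $C$, each with $N(C)$ nonempty and included in a bag, starting with the components of $X\setminus r$. Given $C$, let $\Gamma_C$ be the set of vertices of $C$ that lie in regions meeting $N(C)$; this set is nonempty. Let $T_C$ be the set of nodes whose bags meet $N(C)\cup \Gamma_C$, and let $Z_C$ be the set of vertices of $C\setminus \Gamma_C$ in these bags. The {\em children} of $C$ are the components of $C\setminus (\Gamma_C\cup Z_C)$.

Each vertex of $\Gamma_C$ is joined to $N(C)$ through $\Gamma_C$, so $T_C$ is a subtree. A child $C'$ meets no bag of $T_C$. Hence $N(C')$ is a subset of $Z_C$, and lies in one bag of $T_C$.

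For every $C$, contract a forest that attaches each vertex of $\Gamma_C$ to one vertex of $N(C)$, and call the result $X_1$. Its vertices are $r$ and the members of the sets $Z_C$. Every new edge within $Z_C$ has both ends in $N(C')$ for some child $C'$. So the bags of $T_C$ give a tree-decomposition of $X_1[Z_C]$ with bags of size at most $k-1$. Apply the inductive hypothesis to $X_1[Z_C]$, taking as regions the components of the intersections of $Z_C$ with the images of the old regions. Together with $\{r\}$, this partitions $V(X_1)$, and hence $V(X)$.

Suppose that $v\in\Gamma_C$ was contracted into $y\in N(C)$. Each edge of the forest path between them lies in a region, and each of its vertices shares a region with one of the at most $k$ vertices of $N(C)$. So $v,y$ are joined by a chain of at most $3k$ regions. The first bullet follows, with bound $c'+6k(c'+1)$.

A region containing $r$ has image $\{r\}$. For any other region $Q$, take $C$ minimal including it. If $Q$ meets a child $C'$, then it meets $N(C')$, and so $Q\cap C'\subseteq \Gamma_{C'}$. Thus the image of $Q$ in $X_1$ is a connected subset of $Z_C\cup N(C)$. The second bullet follows, with bound $(k+1)(c'+2)$. This proves \ref{regions}.~\bbox

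\begin{thm}\label{tomap}
{\bf Lemma:} For all $k,d$ there exists $c$ with the following property. Given a decomposition of a connected graph $G$ over $X$ with outer diameter at most $d$, and a tree-decomposition of $X$ with bags of size at most $k$, we can find in polynomial time a $c$-map from $G$ to a minor of $X$.
\end{thm}
\Proof
Take the sets $\{x:v\in B_x\}$ as regions, delete the vertices and edges of $X$ that lie within no region, and apply \ref{regions}. Map each $v$ to a part that meets its region. Adjacent vertices have intersecting regions, and vertices with intersecting regions are at distance at most $d$, so this is a $c$-map for suitable $c$. This proves \ref{tomap}.~\bbox

We also need to find a first decomposition. We use the usual recursion on balanced separators~\cite{gm13}, with balls of several different radii to stop the radii from growing.

\begin{thm}\label{coarsetw}
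{\bf Lemma:} For every $k\ge 1$ there exist $k'$ and a polynomial-time algorithm that, given a connected graph $G$, either
\begin{itemize}
\item finds a decomposition of $G$ with outer diameter at most $12k+2$ over some graph $X$, and a tree-decomposition of $X$ with bags of size at most $k'$; or
\item correctly reports that $G$ has no tree-decomposition in which each bag is included in $N[Y]$ for some set $Y$ with $|Y|\le k$.
\end{itemize}
\end{thm}
\Proof
Let $q=4k+4$. We build a tree-decomposition recursively. At each node we have a connected set $K$, and sets $Z_1,\ldots,Z_{3k}\subseteq V(G)$ of size at most $q$, such that each vertex of $N(K)$ is within distance $2i$ of $Z_i$ for some $i$. Initially $K=V(G)$ and the sets $Z_i$ are empty.

If $z\in Z_i$ is within distance two of $Z_j$ for some $j>i$, we may delete $z$ from $Z_i$. So we may assume this does not happen. By trying all possibilities, find $Y$ with $|Y|\le k$ such that each component of $G\setminus N[Y]$ contains at most half of $Z_1\cup\cdots\cup Z_{3k}$. If there is no such $Y$, the second outcome holds, since every tree-decomposition has a bag that is a balanced separator for this set. Choose $v\in K$. The bag of this node is $N(K)\cup (K\cap N[Y])\cup\{v\}$, and it has a child for each component $K'$ of $K\setminus (N[Y]\cup \{v\})$.

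Let $C$ be the component of $G\setminus N[Y]$ including $K'$. At most $k$ of the sets $Z_i$ meet $N[Y]$, and fewer than $2k$ have more than $3q/4$ vertices in $C$. Choose $i$ for which neither happens. For $K'$, replace $Z_i$ by $(Z_i\cap C)\cup Y\cup\{v\}$, which has size at most $q$. If $u\in C$ is within distance $2i$ of some $z\in Z_i\setminus C$, then a shortest path between them meets $N[Y]$ at a vertex different from $z$, and so $u$ is within distance $2i$ of $Y$. Since $N(K')\subseteq (N(K)\cap C)\cup N[Y]\cup\{v\}$, the recursion can continue.

We obtain a tree-decomposition with at most $|V(G)|$ nodes, in which each bag $W_t$ is covered by $M=3kq+k+1$ balls of radius $6k$. Let $X$ have vertices $(t,j)$ for $1\le j\le M$, two being adjacent if their first coordinates are equal or adjacent. Let $B_{(t,j)}$ be the set of vertices of $W_t$ within distance $6k+1$ of the centre of the $j$th ball. The first outcome holds with $k'=2M$. This proves \ref{coarsetw}.~\bbox

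\section{The algorithm}\label{sec:alg}

In this section we assume \ref{tame}. The class $\C$ has finitely many excluded minors~\cite{gm5}, so membership in $\C$ is expressible in monadic second-order logic. We use Courcelle's theorem~\cite{courcelle,als}: given a labelled graph of bounded tree-width, one can find sets of vertices and edges satisfying a fixed monadic second-order formula, or decide that there are none, in polynomial time.

\begin{thm}\label{dp}
{\bf Lemma:} For all $k,c$ there exist $c'$ and a polynomial-time algorithm that, given a connected graph $G$ of tree-width at most $k$, either finds a $c'$-map from $G$ to a member of $\C$, or correctly reports that there is no $c$-map from $G$ to a member of $\C$.
\end{thm}
\Proof
Suppose there is such a $c$-map, and let $f$ be a routing in $X\in\C$ as in \ref{tame}. We may assume that each edge is routed along a path, and that $X$ is the union of the images. Let $\ell=g(2)+1$. Each path has at most $g(2)$ vertices in the images of other elements, and we may suppress its other vertices. So we may assume that each path has length at most $\ell$.

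Let $G'$ be obtained from $G$ by replacing each edge by a path of length $\ell$. Map this path monotonically onto the image of the edge. The preimages of the vertices of $X$ then partition $V(G')$ into parts of diameter at most $\ell(R+2)$ in $G'$, and identifying each part to a vertex gives a member of $\C$.

A separation of $G'$ of order $b$ gives a separation of $G$ of order at most $2b$, by putting on the first side each edge whose path has an internal vertex in the separator. Hence at most $g(2b)+b\ell$ parts meet both its sides.

Compute a tree-decomposition of $G'$ of bounded width, whose tree $T$ has maximum degree at most three and has a different leaf $t_v$ for each $v\in V(G')$, with $v$ in its bag. For each part $P$ with $|P|\ge 2$, let $T_P$ be the minimal subtree containing $t_v$ for all $v\in P$. By the previous paragraph, each edge of $T$ lies in boundedly many of these subtrees, and so each node lies in at most $s$ of them, for some constant $s$. Colouring them greedily from a root, we can give them $s$ colours such that subtrees of the same colour are disjoint. Thus there exist $E_1,\ldots,E_s\subseteq E(T)$ such that:
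\begin{itemize}
\item the relation ``$t_u,t_v$ are joined by a path with all edges in the same $E_i$'' is an equivalence relation on $V(G')$;
\item its classes have diameter at most $\ell(R+2)$ in $G'$; and
\item identifying each class to a vertex gives a member of $\C$.
\end{itemize}
These are monadic second-order conditions on the labelled graph formed by $G'$, $T$ and the edges $vt_v$, which has bounded tree-width. We search for such sets with Courcelle's theorem. If we find them, the quotient map gives a $c'$-map from $G$, for some constant $c'$. Otherwise there was no $c$-map. This proves \ref{dp}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \ Let all members of $\C$ have tree-width less than $k$. For $D\ge 1$, let $G_D$ be the graph on $V(G)$ in which distinct vertices are adjacent if their distance in $G$ is at most $2D$.

Suppose that $(B_x)$ is a decomposition of $G$ over $X\in\C$ with outer diameter at most $D$. Add to each bag all vertices within distance $D$ of it in $G$. This gives a decomposition of $G_D$ over $X$, in which each bag lies in the closed neighbourhood in $G_D$ of one vertex. By \ref{tomap}, $G_D$ has a $c_1$-map to a member of $\C$. Also, composing with a tree-decomposition of $X$ shows that the second outcome of \ref{coarsetw} is false for $G_D$. So \ref{coarsetw} and \ref{tomap} find a $c_2$-map from $G_D$ to a graph $G'$ of bounded tree-width. Then $G'$ has a $c_3$-map to a member of $\C$, and \ref{dp} finds a $c_4$-map from $G'$ to a member of $\C$. Composing, we have found a $c_5$-map $\phi$ from $G_D$ to some $X'\in\C$. Here $c_1,\ldots,c_5$ depend only on $\C$.

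The algorithm attempts this for $D=1,2,\ldots$ and stops at its first success; so $D\le \odw_\C(G)$. Then
$$d_{X'}(\phi(u),\phi(v))\le c_5d_G(u,v)\quad\text{and}\quad d_G(u,v)\le 2c_5D\big(d_{X'}(\phi(u),\phi(v))+1\big).$$
The bags $\{v:d_{X'}(\phi(v),x)\le c_5\}$ form a decomposition with outer diameter at most $2c_5(2c_5+1)D$. This proves \ref{main}.~\bbox

\noindent{\bf Proof of \ref{distortion}.}\ \ Let $\C$ be the class of graphs with no $H$ minor, and suppose that $\psi$ embeds $G$ into an edge-weighted $X\in\C$ with distortion $\lambda$. The bags $\{v:d_X(\psi(v),x)\le\lambda\}$ show that $\odw_\C(G)\le 2\lambda$. Take $X',\phi,D$ from the previous proof. For each $v\in V(G)$, add a new leaf adjacent to $\phi(v)$, and map $v$ to it; this creates no $H$ minor. Give every edge length $2c_5D$. The distortion is at most $2c_5D(c_5+2)\le 4c_5(c_5+2)\lambda$. This proves \ref{distortion}.~\bbox

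\section{Instances and solutions}\label{sec:inst}

We turn to \ref{tame}. Fix an integer $d\ge1$; constants may now depend on $d$ as well as $\C$.

A {\em rooted graph} is a graph with a distinguished set of vertices, its {\em roots}. If $Y,Y'$ have the same roots, we write $Y'\preceq Y$ if $O\cup Y\in\C$ implies $O\cup Y'\in \C$, for every graph $O$ that meets $Y$ and $Y'$ just in the roots. This holds if $Y'$ is obtained from $Y$ by deletions and contractions that neither delete nor merge roots. If $K\subseteq V(Y)$ contains no root, $Y\pc{K}$ denotes the graph with vertex set $N[K]$ formed by the edges with an end in $K$, rooted at $N(K)$. Replacing $Y\pc{K}$ by a graph $\preceq Y\pc{K}$ gives a graph $\preceq Y$.

Two graphs with $m$ ordered roots have the same {\em type} if each is $\preceq$ the other when their roots are identified in order. Since $\C$ is monadic second-order definable, there are only finitely many types for each $m$~\cite{courcelle}.

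An {\em instance} is a rooted graph $Y$, with root set $A$ say, in which each non-root is either {\em active} or {\em frozen}, together with a family of subsets of $V(Y)$ called {\em patches}, such that:
\begin{itemize}
\item every singleton is a patch, and no other patch contains a frozen vertex; and
\item every patch induces a connected graph of diameter at most $d$, once its roots (if any) are identified.
\end{itemize}
The {\em patch distance} between two vertices is the least number of patches in a chain between them. We make $Y\pc{K}$ an instance by intersecting the patches with $N[K]$. Whenever we discard patches, the singletons are retained.

A {\em labelling} gives each vertex one of the labels $1,2,*$, such that no edge or patch contains both a 1 and a 2. It has {\em cost} at most $b$ if there are at most $b$ patches, called {\em guards}, whose union meets every path of $Y\setminus A$ from a vertex labelled $*$ to an active vertex. In particular, every active vertex labelled $*$ is in a guard. In our application the patches will be the images of balls of $G$, and a labelling will record a separation of $G$, with $*$ marking the vertices near the separator.

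Let $Y,Y'$ be instances with the same roots, where $Y'\preceq Y$ and every frozen vertex of $Y$ is a frozen vertex of $Y'$. These vertices and the roots are {\em old}, and the other vertices of $Y'$ are {\em new}. A {\em step} from $Y$ to $Y'$ consists of a routing $f$ of $Y$ in $Y'$ that fixes the old vertices and uses every vertex and edge of $Y'$, and a {\em footprint} $B(y)\subseteq V(Y)$ for each $y\in V(Y')$, such that:
\begin{itemize}
\item if $y$ lies in the image of an element of $Y$, then that element has a vertex in $B(y)$;
\item $B(y)$ is connected, contains $y$ if $y$ is old, and apart from this contains only active vertices;
\item for each patch of $Y'$, some patch of $Y$ meets the footprints of all its vertices; and
\item every two vertices in the same footprint have finite patch distance.
\end{itemize}
The largest of these patch distances is the {\em radius} of the step. An old vertex lies in no footprint but its own, and if $y$ is frozen in $Y$ then $B(y)=\{y\}$. A {\em solution} of $Y$ is a step to an instance with no active vertices.

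A labelling of $Y$ {\em induces} labels on $Y'$. A vertex $y$ receives label $i\in\{1,2\}$ if every element whose image contains $y$ has a vertex labelled $i$, and otherwise it receives $*$.

\begin{thm}\label{basic}
{\bf Lemma:} Given a step from $Y$ to $Y'$, and a labelling of $Y$ with a set of guards:
\begin{itemize}
\item no edge of $Y'$ has ends labelled $1$ and $2$, and for $v\in V(Y)$, the label of $f(v)$ is that of $v$ or $*$;
\item if $y\in V(Y')$ is labelled $*$, then so is some vertex of $B(y)$; and
\item every path of $Y'\setminus A$ from a vertex labelled $*$ to an active vertex contains a vertex whose footprint meets a guard.
\end{itemize}
\end{thm}
\Proof
The first statement holds because every edge of $Y'$ is used, and no element of $Y$ has both labels. For the second, a connected set with no $*$ has only one label. For the third, adjacent vertices of $Y'$ have footprints that meet or are adjacent. So the union of the footprints along the path is a connected subset of $Y\setminus A$, containing a vertex labelled $*$ and an active vertex. This proves \ref{basic}.~\bbox

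A step is {\em $(R,g)$-good} if it has radius at most $R$ and, for every labelling of cost at most $b$, the induced labels form a labelling of cost at most $g(b)$ in which at most $g(b)$ new frozen vertices are labelled $*$. We say just {\em good} when $R,g$ depend only on the parameters under discussion. A class of instances is {\em solvable} if there exist $R,g$ such that all its members have $(R,g)$-good solutions.

Steps can be composed, by composing the routings and taking unions of footprints. Radii $R,R'$ give radius at most $R'+(R'+1)R$. If a vertex is labelled $i\ne *$ when labels are induced one step at a time, then it is labelled $i$ by the composition. Hence a composition of boundedly many good steps is good.

\begin{thm}\label{contract}
{\bf Lemma:} Take disjoint connected sets, each containing at most one root and no frozen vertex, such that any two vertices in the same set have patch distance at most $R$. Contracting these sets, and replacing the patches by their images, is a good step.
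\end{thm}
\Proof
Each vertex has its preimage as its footprint. If it is labelled $i\ne*$, then so is its whole preimage, and so the induced labels form a labelling. By \ref{basic}, the images of the guards serve as guards. This proves \ref{contract}.~\bbox

Let $\K$ be a family of pairwise anticomplete sets of non-roots. We say $\K$ is {\em $p$-separated} if each $K\in\K$ has a set $\partial K\supseteq N(K)$ of size at most $p$, disjoint from all members of $\K$, such that every patch meeting $K$ is included in $K\cup\partial K$. In that case no patch meets two members of $\K$.

If the members of $\K$ have at most $p$ neighbours each, we can make $\K$ $p$-separated as follows. The {\em collar} of $K$ is the set of its vertices that lie in patches not included in $K$. Each such vertex is joined to $N(K)$ by a path of length at most $d$ within that patch, through the collar. Choose a breadth-first forest from $N(K)$, using only edges that lie within patches, and contract the collar into $N(K)$ along it. Doing this for all $K\in\K$ is called {\em trimming} $\K$. It is a good step by \ref{contract}. What is left of $\K$ is $p$-separated, with $\partial K$ the former neighbourhood of $K$.

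\begin{thm}\label{subst}
{\bf Lemma:} Let $\K$ be $p$-separated, and suppose that $Y\pc{K}$ has an $(R,g)$-good solution for each $K\in\K$. Replace each $Y\pc{K}$ by its solution, and discard the patches that meet members of $\K$. This is a good step, with constants depending only on $p,R,g$.
\end{thm}
\Proof
A vertex outside the members of $\K$ has as its footprint the union of its footprints in the solutions of which it is a root, or just itself if there are none. This is a step of bounded radius, and the induced labels form a labelling by \ref{basic}.

Take a labelling with at most $b$ guards. Say $K\in \K$ is {\em mixed} if it meets a guard; at most $b$ members are mixed. The restriction to each $Y\pc{K}$ has cost at most $b$. If $K$ is not mixed, it has no active vertex labelled $*$, so no new vertex of its solution is labelled $*$. Hence at most $bg(b)$ new frozen vertices are labelled $*$.

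As new guards, take the old guards that meet no member of $\K$, and the singletons in $\partial K$ for each mixed $K$. A path that ends at an active vertex and avoids these does not enter the solution for a mixed $K$. So its footprints avoid the old guards, and by \ref{basic} the new cost is at most $b(p+1)$. This proves \ref{subst}.~\bbox

A {\em $w$-frame} of an instance is a tree-decomposition $(T,(W_t))$ of $Y\setminus A$, where $T$ is a rooted tree, in which some non-root leaves are declared {\em outer} and the other nodes are {\em inner}, such that inner bags have size at most $w$ and every active vertex lies in an inner bag. An inner node, or its bag, is {\em full} if the bag has size exactly $w$. For $w\ge 1$, a {\em $(w,n)$-frame} is a $w$-frame in which no path from the root of $T$ has more than $n$ pairwise disjoint full bags.

Having a $w$-frame or a $(w,n)$-frame is preserved by the contractions of \ref{contract}, by deletions, by freezing vertices, and by passing to $Y\pc{K}$. (Two bags that are full and disjoint afterwards were full and disjoint before.)

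\begin{thm}\label{shallow}
{\bf Lemma:} Let $w\ge 1$. Suppose that for every $p$, the instances with at most $p$ roots and a $(w-1)$-frame form a solvable class. Then for all $n,p$, so do the instances with at most $p$ roots and a $(w,n)$-frame.
\end{thm}
\Proof
We use induction on $n$; a $(w,0)$-frame is a $(w-1)$-frame. For each full node $t$ with no full proper ancestor, let $K_t$ be the set of non-roots that appear only in the subtree at $t$. These sets are pairwise anticomplete, with at most $p+w$ neighbours each. Trim them.

The instance $Y\pc{K_t\setminus W_t}$ has boundedly many roots. It has a $(w,n-1)$-frame, since its full bags are disjoint from $W_t$. So we can solve $Y\pc{K_t}$ by trimming $K_t\setminus W_t$, applying the inductive hypothesis and \ref{subst}, and then freezing the at most $w$ active vertices that remain and discarding the patches.

Now apply \ref{subst} to the sets $K_t$. The result either has no active vertices, or has a $(w-1)$-frame, obtained by replacing the subtree at each $t$ by one outer leaf. This proves \ref{shallow}.~\bbox

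\section{Repeating sets}\label{sec:repeat}

In \ref{shallow} the radius grows with $n$. To stop this we need an operation other than contraction.

A set $K$ of non-roots is {\em coherent} if it contains an active vertex, and for every partition of $K$ into two nonempty sets, some edge or patch meets both. Then every component of $Y[K]$ contains an active vertex.

Let $m=|N(K)|$. We say $K$ is {\em repeating} if there exist $K'\subseteq K$ with $|N(K')|=m$, and disjoint paths $P_1,\ldots,P_m$ from $N(K)$ to $N(K')$ within $N[K]\setminus K'$, such that:
\begin{itemize}
\item every vertex of $N(K)\cap N(K')$ is a root of $Y$; and
\item $Y\pc{K}$ and $Y\pc{K'}$ have the same type, when their roots are ordered by the paths.
\end{itemize}
To {\em reduce} $K$, delete all vertices of $K$ and edges with an end in $K$, except those of $P_1,\ldots,P_m$ and $Y\pc{K'}$; freeze what remains of $K$; and discard the patches that meet $K$.

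\begin{thm}\label{pump}
{\bf Lemma:} Let $\K$ be a $p$-separated family of coherent repeating sets, and let $\tilde Y$ be obtained by reducing them all. Suppose that $\tilde Y$ and the instances $Y\pc{K}\;(K\in\K)$ have $(R,g)$-good solutions. Then $Y$ has a good solution, with constants depending only on $p,R,g$. In it, each root with no neighbour in a member of $\K$ has the same footprint as in the solution of $\tilde Y$.
\end{thm}
\Proof
Start with the solution of $\tilde Y$, and let $\tilde f$ be its routing. Let $K\in\K$, and let $z_i$ be the end of $P_i$ in $N(K)$. If $z_i$ is active, it is not in $N(K')$, so its only neighbour in the remains of $K$ is the next vertex $v_i$ of $P_i$. An edge with no active end is routed within its own two ends, and a frozen vertex is used only by the elements containing it. So the remains of $K$ appear unchanged in the solution of $\tilde Y$, except that each of these edges $z_iv_i$ has been replaced by the walk $\tilde f(z_iv_i)$.

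If $z_i$ is active, contract $P_i\setminus z_i$ to a new vertex $z_i'$. Otherwise, contract $P_i$ to $z_i$, and let $z_i'=z_i$. Now $Y\pc{K'}$ is attached at $z_1',\ldots,z_m'$. Replace it by $Y\pc{K}$, which has the same type, and then replace that by its solution. Do this for every $K\in\K$. Since $\tilde Y\preceq Y$, the result $Y'$ satisfies $Y'\preceq Y$.

Route the elements with no vertex in a member of $\K$ by $\tilde f$. Route those with a vertex in $K$ as in the solution of $Y\pc{K}$, prefixing the walk $\tilde f(z_iv_i)$ for an edge with an active end $z_i$. The new vertices of the given solutions keep their footprints. If $z_i$ is active, $z_i'$ takes the footprint of $z_i$ in the solution of $Y\pc{K}$. Each root of $Y$ takes the union of its footprints. After deleting anything unused, this is a solution of $Y$ of bounded radius.

Take a labelling of $Y$ with at most $b$ guards, and again call $K$ {\em mixed} if it meets a guard. If $K$ is not mixed, then by coherence it contains no $*$, and all its vertices have the same label. Label $\tilde Y$ as in $Y$, except that the remains of the mixed sets are labelled $*$. This labelling has cost at most $b(p+1)$: use the guards that meet no member of $\K$, and the singletons in $\partial K$ for mixed $K$.

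Suppose that a new vertex $y$ of the solution of $\tilde Y$ receives label $j\ne *$ there. If $y$ lies on $\tilde f(z_iv_i)$, then either $z_i$ has label $j$, or $K$ is not mixed and all its vertices have label $j$. So $y$ receives label $j$ in $Y'$ too. If $K$ is not mixed, the new vertices of its solution, and its new vertices $z_i'$, are used only by elements with a vertex in $K$, and so are not labelled $*$. Hence at most $g(b(p+1))+b(g(b)+p)$ new vertices of $Y'$ are labelled $*$. This proves \ref{pump}.~\bbox

We need the bound on important separators~\cite{marx,cll}, in the following form. (Add a vertex $t$ adjacent to everything outside $V$; then the neighbourhoods of the sets counted below are distinct important separators between $v$ and $t$.)

\begin{thm}\label{important}
{\bf Theorem \cite{marx,cll}:} Let $V$ be a set of vertices of a graph, and consider the maximal members of the family of connected subsets of $V$ with at most $m$ neighbours. Each vertex $v$ belongs to at most $4^m$ of them.
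\end{thm}

Now we can separate the top of an instance from the bottom. It matters that $H$ below does not depend on $n$.

\begin{thm}\label{cut}
{\bf Lemma:} For every $p$ there exists $H$ with the following property. Suppose that the instances with at most $p$ roots and a $(w,n)$-frame form a solvable class, and let $Y$ be one of them. Suppose that each non-root of $Y$ has a nonnegative integer height, such that
\begin{itemize}
\item the heights of adjacent non-roots differ by at most one; and
\item for $1\le i\le H$, each component of the set of vertices of height at least $i$ has at most $p$ neighbours.
\end{itemize}
Call a root {\em low} if all its non-root neighbours have height zero. Then $Y$ has a good solution, with constants depending only on $p,w,n$, in which the footprints of low roots contain no vertex of height at least $H$.
\end{thm}
\Proof
Let $\tau$ be the number of types with at most $p$ roots, and define
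$$M=2\tau+1,\quad L=2M^{p+1},\quad \chi=p4^p+1,\quad \rho=(2d+1)^{(p+1)L\chi},\quad H=(L+1)(\rho+1).$$
We will apply at most $(p+1)L\chi$ trimmings, and reduce at most $(p+1)\chi^L$ families. Thus each vertex of the current instance is formed from a connected subgraph of the original $Y$ of diameter at most $\rho$, which we call its {\em origin}.

At any time, let $V_i$ be the set of non-roots whose origins contain only vertices of height at least $i(\rho+1)$. Then $N[V_{i+1}]\subseteq V_i\cup A$, and no low root has a neighbour in $V_1$. An active vertex in $V_L$ is {\em deep}. If $x$ is deep and $i\le L$, let $D_i(x)$ be the component of $V_i$ containing $x$. For $-1\le m\le p$, and $q=M^{p-m}$, consider the following statement about the current instance:
\begin{quote}
$I(m)$: for every deep $x$, and every multiple $i$ of $q$ with $q\le i\le L-q$, there is a connected set $S$ with $|N(S)|\le m$ and $D_{i+q}(x)\subseteq S\subseteq V_i$.
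\end{quote}
Initially $I(p)$ holds, and $I(-1)$ says that there is no deep vertex. Suppose that $I(m)$ holds, where $m\ge 0$. We describe one {\em round}, after which $I(m-1)$ will hold. Below, $i$ ranges over the multiples of $q$ with $q\le i\le L-q$.

At the start of the round, let $\mathcal{S}_i$ be the family of maximal connected subsets of $V_i$ with at most $m$ neighbours. If distinct $S,S'\in \mathcal{S}_i$ are not anticomplete, then $S'$ meets $N(S)$. So by \ref{important} we can colour $\mathcal{S}_i$ with $\chi$ colours such that sets of the same colour are anticomplete.

At each later time in the round, let $S^\circ$ be the set of current vertices formed entirely from vertices of $S$, and let $\partial S$ be the set of current vertices that contain a vertex of the initial $N(S)$. Then $|\partial S|\le m$ and $N(S^\circ)\subseteq \partial S$. Every vertex of $S$ that has not been deleted lies in a vertex of $S^\circ\cup\partial S$. Now, for each $i$ and each colour in turn, trim the sets $S^\circ$ with $S\in \mathcal{S}_i$ of that colour.
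\\
\\
{\bf (1) Claim:} {\em For the rest of the round, every patch meeting $S^\circ$ is included in $S^\circ\cup\partial S$. Moreover, we can assign sets $S_i(x)\in\mathcal{S}_i$ to each deep $x$, such that for the rest of the round, whenever the terms are defined,
$$D_{i+q}(x)\subseteq S_i(x)^\circ,\qquad S_{i+q}(x)^\circ\subseteq S_i(x)^\circ,\qquad N[S_{i+2q}(x)^\circ]\subseteq S_i(x)^\circ\cup A.$$}
The first statement holds just after $S^\circ$ is trimmed. It persists, because a patch that meets $S^\circ$ later also met it then.

For the second, $x$ was formed from a connected set of vertices that were deep at the start of the round. Let $D$ be the component of $V_{i+q}$ that included this set at that time. By $I(m)$ we can choose $S_i(x)\in \mathcal{S}_i$ including $D$. Then $S_{i+q}(x)\subseteq D$. Each current vertex of $V_{i+q}$ is formed from a set that is either included in $D$ or anticomplete to $D$. Since $N[V_{i+2q}]\subseteq V_{i+q}\cup A$, the three inclusions follow. This proves (1).

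\bigskip

The {\em pattern} of $x$ is the sequence of colours of the sets $S_i(x)$. We treat the patterns one at a time. For each $x$ with the current pattern that is still active, let $C_i(x)$ be the maximal coherent subset of $S_i(x)^\circ$ containing $x$. These sets decrease as $i$ increases. Also $N(C_i(x))\subseteq \partial S_i(x)$, and by (1) every patch meeting $C_i(x)$ is included in $C_i(x)\cup\partial S_i(x)$.

If $x,x'$ have the current pattern, then $C_i(x)$ and $C_i(x')$ are equal or anticomplete. Hence any two of the sets $C_i(x)$, $C_j(x')$ are nested or anticomplete. Among those that are repeating and have exactly $m$ neighbours, let $\K$ be the family of maximal ones. For these, $N(C_i(x))=\partial S_i(x)$, and so $\K$ is $p$-separated.
\\
\\
{\bf (2) Claim:} {\em If $x$ is active, has the current pattern, and is in no member of $\K$, then $x$ satisfies the requirement of $I(m-1)$.}
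\\
\\
Let $i$ be a multiple of $Mq$ with $Mq\le i\le L-Mq$, and for $0\le j\le \tau$ let $C^j=C_{i+2jq}(x)$. By (1),
$$D_{i+Mq}(x)\subseteq C^\tau\subseteq\cdots\subseteq C^0\subseteq V_i.$$
Suppose that there are $m$ disjoint paths from $N(C^0)$ to $N(C^\tau)$ within $N[C^0]\setminus C^\tau$. Each of them meets each $N(C^j)$. Since $|N(C^j)|\le m$, equality holds, and each path meets $N(C^j)$ exactly once; it is outside $C^j$ before that and inside afterwards. Order each $N(C^j)$ by these paths. There exist $j<j'$ such that $Y\pc{C^j}$ and $Y\pc{C^{j'}}$ have the same type. By (1), the non-roots in $N(C^{j'})$ belong to $S_{i+2jq}(x)^\circ$, which is disjoint from $N(C^j)$. So $C^j$ is repeating, and $x$ belongs to a member of $\K$, a contradiction.

By Menger's theorem, some set of fewer than $m$ vertices of $N[C^0]\setminus C^\tau$ meets all such paths. After deleting it, the component containing $x$ includes $D_{i+Mq}(x)$ and is included in $C^0$. This proves (2).

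\bigskip

Reduce the members of $\K$, and go on to the next pattern. Reductions only delete and freeze, so the property in (2) persists for as long as $x$ is active. When all patterns have been treated, $I(m-1)$ holds.

After the round for $m=0$ there is no deep vertex, and so the origin of each active vertex contains only vertices of height less than $H$. The final instance, and all the instances $Y\pc{K}$ for the sets $K$ that we reduced, have at most $p$ roots and a $(w,n)$-frame, and so have good solutions. Working backwards, using \ref{pump} for each reduction and composition for each trimming, we obtain a good solution of $Y$. No low root had a neighbour in a set that was trimmed or reduced. So its footprint consists of itself and the origins of some active vertices of the final instance. This proves \ref{cut}.~\bbox

\section{The proof of the structure theorem}\label{sec:proof}

\begin{thm}\label{solvable}
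{\bf Theorem:} For all $w,p$, the instances with at most $p$ roots and a $w$-frame form a solvable class.
\end{thm}
\Proof
We use induction on $w$. If $w=0$ there are no active vertices, so let $w\ge 1$. By \ref{shallow}, the solvability hypothesis of \ref{cut} holds for every $n$ and every bound on the number of roots. Let $H$ be given by \ref{cut} with $p+w$ in place of $p$, and let $J=H+d+1$.

Let $Y$ have root set $A$ and a $w$-frame $(T,(W_t))$. Working down $T$, {\em mark} a full node if it has no marked proper ancestor, or if its bag is disjoint from that of the nearest one. The {\em generation} of a marked node is the number of its marked ancestors, including itself. For marked $t$, let $U_t$ be the set of non-roots that appear only in bags strictly below $t$. Then $N(U_t)\subseteq W_t\cup A$, and $W_{t'}\subseteq U_t$ for every marked $t'$ strictly below $t$.

Let $h(v)$ be the number of marked $t$ with $v\in U_t$. The values of $h$ on adjacent non-roots differ by at most one. If $t$ has generation $i$, then $h=i-1$ on $W_t$. For $i\ge 1$, each component of $\{v:h(v)\ge i\}$ is a component of $U_t$ for some $t$ of generation $i$.

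A marked node is {\em main} if its generation is a multiple of $J$. We add one formal main node above all others, of generation zero, with $U_t=V(Y)\setminus A$ and $W_t=\emptyset$. The main nodes form a tree, and from now on ``child'' and ``parent'' refer to this tree. The {\em zone} $Z_t$ of a main node $t$ is obtained from $U_t$ by removing $U_{t'}$ for each child $t'$. A patch containing no root {\em belongs} to the lowest main node $t$ such that $U_t$ includes it.

We make two contractions. First, for each main $t$, take the vertices of $U_t$ lying in root-free patches not included in $U_t$, and contract them into $W_t$ as in a trimming. These vertices are within distance $d$ of $W_t$ in $Y\setminus A$, so the contractions for different $t$ do not interfere. Second, contract into $A$, in the same way, the images of all patches that contain a root. Both are good steps by \ref{contract}, so it suffices to solve the resulting instance $Y_1$. We keep the names $U_t,W_t,Z_t$ for the vertices of these sets that have not been absorbed. In $Y_1$, each patch is either included in $A$, or belongs to some $t$ and is included in $Z_t\cup W_t\cup A$.

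Now we treat the main nodes from the bottom up. When we reach $t$, the parts for its children have been replaced by solutions. Let $Y_t$ be the instance $Y\pc{U_t}$ at that time, with these replacements made.
\\
\\
{\bf (1) Claim:} {\em There exist $R,g$, depending only on $p,w$, such that $Y_t$ has an $(R,g)$-good solution in which the footprints of the roots in $W_t$ are disjoint from $W_{t'}$ for every child $t'$.}
\\
\\
The instance $Y_t$ has at most $p+w$ roots. Take the subtree of $T$ at $t$ (all of $T$, if $t$ is the formal node), and for each child $t'$ replace everything strictly below $t'$ by one outer leaf. A path from the root of this tree has at most $J+1$ marked nodes. Every full bag on it originally met the bag of one of them, and a marked bag meets at most $w$ pairwise disjoint bags. So $Y_t$ has a $(w,w(J+1))$-frame.

Let $t$ have generation $i$. Give each $v\in Z_t$ height $\max(0,h(v)-i-d)$, and give the other non-roots of $Y_t$ height $H$. The vertices of each $W_{t'}$ have height $H$, and the roots in $W_t$ are low. The two conditions of \ref{cut} follow from the properties of $h$, and so \ref{cut} applies. This proves (1).

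\bigskip

Substitute this solution, as in \ref{subst}, and continue. The composition of all these steps is a solution of $Y_1$. There are unboundedly many of them, so we must check that it is good.

By (1), a vertex of $W_t$ absorbs only vertices that have not yet absorbed anything. Hence, when $Y_t$ is solved, the footprint in $Y_1$ of each of its active vertices $v$ lies within patch distance $R$ of $v$, and within the zones of $t$ and its children. The patches of $Y_t$ with more than one vertex are subsets of patches of $Y_1$. So any two vertices in the final footprint of a new vertex have patch distance at most $3R$, and the final footprint of each $a\in A$ lies within patch distance $2R$ of $a$. Thus the radius is at most $4R$.

Take a labelling of $Y_1$ with at most $b$ guards, and induce labels one step at a time.
\\
\\
{\bf (2) Claim:} {\em The labelling of each $Y_t$ has cost at most $b(w+1)$, and for all but at most $3b$ main nodes $t$, no active vertex of $Y_t$ is labelled $*$.}
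\\
\\
As guards for $Y_t$, take the guards that belong to $t$, and the singletons in $W_{t'}$ for each child $t'$ such that some guard belongs to $t'$ or to a descendant of $t'$. Consider a path through the non-roots of $Y_t$ that ends at an active vertex and avoids these. It does not enter the solution for such a child $t'$, and its footprints lie in $U_t$. So its footprints avoid all the guards of $Y_1$, and by \ref{basic} it contains no vertex labelled $*$. This proves the first statement.

If an active vertex of $Y_t$ is labelled $*$, its footprint contains an active vertex of $Y_1$ labelled $*$. That vertex lies in a guard, and in the zone of $t$ or of a child of $t$. A guard that belongs to $s$ meets only the zones of $s$ and its parent. So $t$ is $s$, or its parent, or its grandparent, for one of at most $b$ nodes $s$. This proves (2).

\bigskip

By (2) and \ref{basic}, at most $3b\,g(b(w+1))$ new vertices are labelled $*$. This proves \ref{solvable}.~\bbox

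\noindent{\bf Proof of \ref{tame}.}\ \ Extend the given $c$-map to a routing $f_0$, by routing each edge along a shortest path, and let $Y\in\C$ be the union of the images. We may assume that $c$ is an integer. Two elements whose images meet are at distance at most $r=c(2c+1)$.

For $s\in V(G)$, let $\beta_s$ be the union of the images of the elements within distance $r$ of $s$. It induces a connected subgraph of diameter at most $d=2c(r+1)$. Make $Y$ an instance with no roots, with every vertex active, and with the sets $\beta_s$ and the singletons as patches. Since $Y$ has bounded tree-width, \ref{solvable} gives an $(R_0,g)$-good solution, where $R_0,g$ depend only on $c$ and $\C$. Let $X$ be its graph; then $X\in \C$, because $X\preceq Y$. Let $f$ be the composition of $f_0$ with its routing.

If the images under $f$ of two elements of $G$ share a vertex $y$, then their images under $f_0$ both meet $B(y)$, and so are joined by a chain of at most $R_0$ patches. If $\beta_s$ meets $\beta_{s'}$, then $d_G(s,s')\le 3r+2$. So the two elements are at bounded distance, which proves the first bullet.

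Now let $(G_1,G_2)$ be a separation of $G$ of order at most $b$, and let $S=V(G_1)\cap V(G_2)$. Label the vertices of the sets $\beta_s\;(s\in S)$ with $*$. If $y$ is any other vertex of $Y$, the elements whose images contain $y$ are within distance $r$ of each other, and at distance more than $r$ from $S$. So they all lie in $G_i\setminus S$ for the same $i$, and we label $y$ with $i$.

Each edge of $Y$ lies in the image of one edge of $G$, so it does not have both labels $1,2$. If $y\in\beta_u$ has label $i\ne *$, then some element of $G_i$ at distance more than $r$ from $S$ is within distance $r$ of $u$, and so $u\in V(G_i)\setminus S$. Hence no patch has both labels. This is therefore a labelling, and its cost is at most $b$.

No vertex of $f_0(G_2)$ has label 1, and no vertex of $f_0(G_1)$ has label 2. So every vertex of $f(G_1)\cap f(G_2)$ receives the label $*$. All vertices of $X$ are new and frozen, and so there are at most $g(b)$ such vertices. This proves \ref{tame}.~\bbox

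\section{On nonplanar excluded minors}

We have not been able to extend \ref{main} to minor-closed classes that contain all planar graphs. Bounded tree-width is used both for the induction in \ref{solvable} and for Courcelle's theorem. We also do not know whether \ref{tame} holds for such classes.

The constant $c$ in \ref{main} is enormous, since it depends on the number of types. It would be interesting to know whether, for the graphs excluding a planar graph $H$, it can be made polynomial in $|V(H)|$, as it can for $K_{2,t}$~\cite{k2t}.

\end{document}
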